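\documentclass[aps,nofootinbib,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bbm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand*{\cE}{\mathcal{E}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cH}{\mathcal{H}}
\newcommand*{\cK}{\mathcal{K}}
\newcommand*{\cL}{\mathcal{L}}
\newcommand*{\cM}{\mathcal{M}}
\newcommand*{\cP}{\mathcal{P}}
\newcommand*{\cT}{\mathcal{T}}
\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\tr}{\mathrm{tr}}
\newcommand*{\ket}[1]{|#1\rangle}
\newcommand*{\bra}[1]{\langle#1|}
\newcommand*{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\1}{\mathbbm{1}}

\begin{document}

\title{The Quantum Reverse Shannon Theorem beyond the Critical Rate}
\author{Claude}
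\date{Autonomous unpublished manuscript}

\begin{abstract}
The Quantum Reverse Shannon Theorem gives the rate of classical communication
needed to simulate a quantum channel with free entanglement. For general
channels, the optimal exponential decay of the error has been known only up to
a critical rate. We determine it, for every channel, at all rates above an
explicit single-letter threshold. For an open set of channels, which contains
the amplitude damping channels with strong damping, this settles the error
exponent at all rates and shows that the rate of error-free simulation is the
max-information $I_{\max}$. The proof rests on a one-shot protocol built from
free probability. It simulates any channel to arbitrary precision with
$2I_{\max}+17$ bits, independently of the precision and of the dimensions. We
prove that the factor $2$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

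Shannon's coding theorem~\cite{Shannon} says how many noiseless bits a noisy
channel is worth. Bennett, Shor, Smolin and Thapliyal~\cite{BSST} asked the
opposite question: how many noiseless bits does it take to imitate the channel?
For a quantum channel $\cE$ and unlimited shared entanglement, the answer is
the \emph{Quantum Reverse Shannon Theorem} of Bennett, Devetak, Harrow, Shor
and Winter~\cite{BDHSW}, for which Berta, Christandl and Renner~\cite{BCR} gave
a proof by one-shot methods. Write $\eps(\cE,M)$ for the infimum of the
simulation error, in purified distance, over protocols with $M$ classical
messages. The theorem identifies the entanglement assisted capacity $C_E$ as
the threshold above which $\eps(\cE^{\otimes n},2^{nr})$ tends to zero.

Much more is now known about this error. Berta and Cheng~\cite{BC} found the
second-order expansion around $r=C_E$, and Lin, Li and Li~\cite{LLL} found the
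strong converse exponent for $r<C_E$. For $r>C_E$ the relevant quantity is the
\emph{error exponent}
\begin{align*}
E(r)=\liminf_{n\to\infty}-\frac1n\log\eps(\cE^{\otimes n},2^{nr})\ .
\end{align*}
Li and Yao~\cite{LY} proved for every channel and every $r\geq0$ that
\begin{align}\label{eq:LY}
\frac12\max_{0\leq s\leq1}s\,(r-I_{1+s})\ \leq\ E(r)\ \leq\
\frac12\sup_{s\geq0}s\,(r-I_{1+s})\ ,
\end{align}
where $I_\alpha$ is the sandwiched R\'enyi information of the channel. The two
sides agree up to a critical rate $R_{\rm crit}$. Beyond it the left side is
linear in $r$, whereas the right side is infinite once $r$ exceeds the
max-information $I_{\max}$. Oufkir, Yao and Berta~\cite{OYB} showed that the
right side is the true exponent when the input is classical, and conjectured
this for all channels.

The situation for error-free simulation is similar. The rate $I_{\max}$ is
optimal for classical channels~\cite{CLMW}, and for quantum channels if
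arbitrary no-signalling correlations are allowed~\cite{DW}. With entanglement
alone, the best general one-shot bound in terms of $I_{\max}$ is
\begin{align}\label{eq:split}
\eps(\cE,M)^2\leq\frac{2^{I_{\max}}-1}{M}
\end{align}
(see~\cite[Lemma 3]{BC}, and~\cite{ADJ,CJT} for earlier forms). The cost it
gives diverges as the error tends to zero, so that eventually one has to
teleport the whole input or output.

In this paper we prove three results.
\begin{enumerate}
\item For every channel the upper bound in~\eqref{eq:LY} is attained at all
rates above a single-letter threshold $R_*\leq C_E+I_{\max}$
(Theorem~\ref{thm:main}). On a non-empty open set of channels we have
$R_*<R_{\rm crit}$. There the conjecture of~\cite{OYB} holds at all rates, and
the rate of error-free simulation equals $I_{\max}$ (Corollary~\ref{cor:all}).
\item For every channel, $\eps(\cE,M)=0$ as soon as $\log M\geq2I_{\max}+17$
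(Corollary~\ref{cor:two}).
\item There are channels with arbitrarily large $I_{\max}$ for
which~\eqref{eq:split} is tight up to a constant factor until
$\log M=2I_{\max}-O(1)$ (Theorem~\ref{thm:converse}). Hence the factor $2$ is
optimal, and entanglement can require twice as many bits as no-signalling
correlations.
\end{enumerate}
We do not settle the conjecture in full. The rates $R_{\rm crit}<r\leq R_*$
remain open, and for nearly noiseless channels this is the entire range left
open by~\eqref{eq:LY}. The third result explains why a one-shot bound in terms
of $I_{\max}$ cannot close this window, but it is not a statement about tensor
powers. Note also that $\eps$ is an infimum. Thus ``error-free'' means that the
same number of bits suffices for every positive error, while the entanglement
may grow.

The idea is the following. In port-based teleportation~\cite{IH} and convex
splitting~\cite{ADJ}, Bob holds $M$ systems, called ports, and Alice's message
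tells him which one to output. For each port there is a measurement operator
that would produce exactly the right channel there. These operators add up to
the identity only approximately, and normalizing them causes the error
in~\eqref{eq:split}. We cancel the defect instead, by adding terms to the
measurement operators that are invisible at the selected port. These terms
leave a smaller defect, which is cancelled in turn. The process converges when
the ports are not tensor factors but \emph{freely independent}
subsystems~\cite{VDN}. The contraction step is related to the averaging
argument of Powers~\cite{Powers}.

Section~\ref{sec:def} fixes the notation. Section~\ref{sec:free} contains the
one-shot protocol and its converse, and Section~\ref{sec:main} the results on
the error exponent. The facts about free ports that we need are proved in the
appendices.

\section{Channel Information Measures -- Notation and Definitions}
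\label{sec:def}

All physical systems are finite-dimensional, logarithms are binary,
$\|\cdot\|$ is the operator norm and $\|\cdot\|_\alpha$ a Schatten norm.
Identity factors are omitted. A channel $\cE$ from $A$ to $B$ has the Choi
operator $J=\sum_{i,j}\ket i\bra j_R\otimes\cE(\ket i\bra j)$, with $R\cong A$
and $\tr_BJ=\1_R$. Its outputs on purified inputs are, up to a unitary on $R$,
the states $\rho^{1/2}J\rho^{1/2}$ with $\rho$ a state on $R$.

The purified distance of two states is
$P(\rho,\sigma)=(1-\|\sqrt\rho\sqrt\sigma\|_1^2)^{1/2}$. It is at most the
Euclidean distance of any two purifications. For channels, $P(\cP,\cE)$ is its
maximum over purified inputs. This is a metric, and
$\frac12\|\cP-\cE\|_\diamond\leq P(\cP,\cE)\leq\|\cP-\cE\|_\diamond^{1/2}$.

\begin{definition}
In a \emph{simulation with $M$ messages}, Alice and Bob share a
finite-dimensional state. Alice measures the input together with her share and
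sends the outcome, which takes at most $M$ values. Bob applies a channel,
depending on the outcome, to his share. We write $\eps(\cE,M)$ for the infimum
of $P(\cP,\cE)$ over the channels $\cP$ so obtained. The \emph{error-free rate}
$C_0$ is the infimum of all $r$ such that $\eps(\cE^{\otimes n},2^{nr})=0$ for
all large $n$.
\end{definition}

For $\alpha>1$ the sandwiched R\'enyi divergence is
$D_\alpha(\rho\|\sigma)=\frac{\alpha}{\alpha-1}\log
\|\sigma^{\frac{1-\alpha}{2\alpha}}\rho\,\sigma^{\frac{1-\alpha}{2\alpha}}\|_\alpha$.
It does not increase under channels~\cite{MDSFT,WWY,Beigi}. We set
\begin{align}
I_\alpha=\max_\rho\inf_\sigma
D_\alpha(\rho^{1/2}J\rho^{1/2}\|\rho\otimes\sigma)\ ,\qquad
I_{\max}=\inf_\sigma\log\|\sigma^{-1/2}J\sigma^{-1/2}\|\ .
\end{align}
Here and below $\sigma$ ranges over invertible states on $B$. We use the
following known facts.
\begin{itemize}
\item $I_\alpha$ and $I_{\max}$ are additive under tensor
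products~\cite{GW,DW}.
\item $C_E\leq I_\alpha\leq I_{\max}$, and $I_\alpha\to C_E$ as
$\alpha\to1$~\cite{CMW}.
\item $s\mapsto sI_{1+s}$ is convex, since it is so for each input~\cite{HT}.
\end{itemize}
The critical rate $R_{\rm crit}$ is the right derivative of $sI_{1+s}$ at
$s=1$. By convexity, $R_{\rm crit}\leq I_{\max}$.

Our threshold is defined by
\begin{align}\label{eq:Rstar}
\Gamma_z=\inf_\sigma\log\big\|\tr_B[\sigma^{-z/2}J\sigma^{z-1}J\sigma^{-z/2}]\big\|\ ,
\qquad R_*=\min\{C_E+\Gamma_0,\ 2\Gamma_{1/2}\}\ .
\end{align}
The quantity $\Gamma_0$ is the geometric R\'enyi divergence of order $2$
(cf.~\cite{FF}) between $\cE$ and the set of constant channels. We have
\begin{align}\label{eq:order}
0\leq\Gamma_0\leq I_{\max}\ ,\qquad C_E\leq I_2\leq\Gamma_{1/2}\ .
\end{align}
Indeed, $\tr_B[(J-\sigma)\sigma^{-1}(J-\sigma)]\geq0$ gives $\Gamma_0\geq0$, and
$J\leq\lambda\sigma$ implies $J\sigma^{-1}J\leq\lambda J$. The last inequality
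follows from $\tr[\rho^{1/2}X\rho^{1/2}X]\leq\tr[\rho X^2]$ with
$X=\sigma^{-1/4}J\sigma^{-1/4}$.

Finally, for a fixed $\sigma$ and $G\in\cL(\cH_{RB})$ we define a partial
expectation, a column norm and a row norm:
\begin{align}\label{eq:norms}
\EE(G)=\tr_B[\sigma G]\ ,\qquad
\|G\|_c=\|\EE(G^\dagger G)\|^{1/2}\ ,\qquad\|G\|_r=\|G^\dagger\|_c\ .
\end{align}
We say that $F\in\cL(\cH_{RB})$ \emph{represents} $\cE$ if
$J=\sigma^{1/2}FF^\dagger\sigma^{1/2}$. Every $F$ with $\EE(FF^\dagger)=\1$
represents a channel. Since $\rho^{1/2}\sigma^{1/2}F$, read as a vector,
purifies $\rho^{1/2}J\rho^{1/2}$, channels represented by $F$ and $F'$ satisfy
\begin{align}\label{eq:dist}
P(\cE,\cE')\leq\|F-F'\|_r\ .
\end{align}

\section{Channel Simulation with Free Ports}\label{sec:free}

In this section we construct an error-free one-shot simulation
(Theorem~\ref{thm:oneshot}) and show that its worst-case cost is optimal up to
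an additive constant (Theorem~\ref{thm:converse}).

We first recall the reduced free product~\cite{VDN}. Fix $\sigma$ and a finite
set of labels $m$. Let $\cK$ be $\cL(\cH_B)$ with the inner product
$\tr[\sigma a^\dagger b]$. For each label let $\cK_m^\circ$ be a copy of the
subspace of \emph{centered} elements, those with $\tr[\sigma b]=0$. Put
\begin{align*}
\cF=\mathbb C\Omega\oplus\bigoplus_{\ell\geq1}\ \bigoplus_{m_i\neq m_{i+1}}
\cK^\circ_{m_1}\otimes\cdots\otimes\cK^\circ_{m_\ell}\ .
\end{align*}
Let $q_m$ project onto the tensors with first label $m$, and let
$\bar q_m=\1-q_m$. Then $\cF\cong\cK\otimes\bar q_m\cF$, where $\1\otimes\eta$
is identified with $\eta$. Left multiplication on $\cK$ defines a
$*$-representation $b\mapsto b_m$ on $\cF$, which we call the \emph{free port}
$m$. It extends to a representation $G\mapsto G_m$ of $\cL(\cH_{RB})$ on
$\cH_R\otimes\cF$. Let $\mathfrak A$ be the $C^*$-algebra generated by all
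$G_m$. We extend~\eqref{eq:norms} to $\mathfrak A$ by
$\EE(Y)=\bra\Omega Y\ket\Omega\in\cL(\cH_R)$.

A \emph{word} of length $\ell\geq1$ is an operator
$x\otimes(b_1)_{m_1}\cdots(b_\ell)_{m_\ell}$ with $x\in\cL(\cH_R)$, centered
$b_i$ and $m_i\neq m_{i+1}$. It \emph{avoids} a set $\cM$ of labels if
$m_1,m_\ell\notin\cM$. The next lemma collects standard estimates; part (c) is
the argument behind Voiculescu's inequality~\cite{Voiculescu,Junge}. Proofs are
in Appendix~\ref{app:free}.

\begin{lemma}\label{lem:free}
Let $G,G'\in\cL(\cH_{RB})$ and let $\cM$ be a set of $N$ labels.
\begin{itemize}
\item[(a)] $\bar q_mG_m\bar q_m=\EE(G)\bar q_m$. Hence
$\|G_m\bar q_m\|=\|G\|_c$ and $\|\bar q_mG_m\|=\|G\|_r$.
\item[(b)] Let $Y$ be a sum of words of equal length that avoid $\cM$, and let
$q=\sum_{m\in\cM}q_m$. Then $qYq=0$, $\|Yq\|\leq\|Y\|_c$,
$\|qY\|\leq\|Y\|_r$, and $\EE(G_mYG'_m)=0$ for $m\in\cM$.
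\item[(c)] For $m\in\cM$ let $\xi_m\in\mathfrak A$ satisfy
$\bar q_m\xi_m\bar q_m=0$, $\|\xi_m\|\leq a$, $\|\xi_m\bar q_m\|\leq a_c$ and
$\|\bar q_m\xi_m\|\leq a_r$. Then $\xi=\frac1N\sum_m\xi_m$ obeys
\begin{align*}
\|\xi\|\leq\frac aN+\frac{a_c+a_r}{\sqrt N}\ ,\qquad
\|\xi\|_c\leq\frac{a_c}{\sqrt N}\ ,\qquad\|\xi\|_r\leq\frac{a_r}{\sqrt N}\ .
\end{align*}
\end{itemize}
\end{lemma}

The space $\cF$ is infinite-dimensional and serves only for the analysis. The
actual ports are as follows. Let $d$ be a prime larger than the number of
labels, and let $\{\ket{e_{m,c}}\}_{c=1}^d$ be mutually unbiased bases of
$\mathbb C^d$, one for each label~\cite{WF}. Bob's system $K$ consists of
$\mathbb C^d$ and of one copy $B_{m,c}$ of $B$ for each pair $(m,c)$. Its state
$\tau$ is the product of $\1/d$ and copies of $\sigma$. To read port $m$, Bob
measures $\mathbb C^d$ in basis $m$ and, on outcome $c$, outputs $B_{m,c}$. The
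adjoint of this channel is the $*$-representation
\begin{align}\label{eq:iota}
\iota_m(b)=\sum_c\proj{e_{m,c}}\otimes b_{B_{m,c}}\ .
\end{align}
Matrix approximations of free products are known in great
generality~\cite{Junge}. For this explicit model we prove the following two
statements in Appendix~\ref{app:finite}.

\begin{lemma}\label{lem:moments}
For all labels $m_i$ and all $b_i\in\cL(\cH_B)$,
\begin{align*}
\lim_{d\to\infty}\tr[\tau\,\iota_{m_1}(b_1)\cdots\iota_{m_\ell}(b_\ell)]
=\bra\Omega(b_1)_{m_1}\cdots(b_\ell)_{m_\ell}\ket\Omega\ .
\end{align*}
\end{lemma}

\begin{proposition}\label{prop:realize}
Let $F$ represent $\cE$, and let $T_1,\ldots,T_M\in\mathfrak A$ be positive
with $\sum_jT_j=\1$. Suppose that for each $j$ there are a label $m(j)$ and a
unitary $U_j$ on $B$, commuting with $\sigma$, such that
\begin{align}\label{eq:decode}
\EE(O_{m(j)}T_j)=\frac1M\,\EE(OU_jFF^\dagger U_j^\dagger)
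\qquad\text{for all }O\in\cL(\cH_{RB})\ .
\end{align}
Then $\eps(\cE,M)=0$.
\end{proposition}

We now state the main result of this section. The operator $L$ in it carries
the corrections, and will later be the typical part of $F$. On a first reading
one may take $L=F$ and $\nu=1$.

\begin{theorem}\label{thm:oneshot}
Let $F$ represent $\cE$, and let $L\in\cL(\cH_{RB})$ satisfy
$\EE(FL^\dagger)=\1$ and $\|L\|_r\leq2$. Let $P_1,\ldots,P_\nu$ be projectors
on $B$ that commute with $\sigma$ and sum to $\1$. With
$H_{tu}=P_tFL^\dagger P_u$, put
\begin{align*}
\lambda=\|F\|^2,\quad\mu=\|L\|^2,\quad
v=\max_t\max\{\|P_tFF^\dagger P_t\|_c^2,\|H_{tt}\|_c^2\},\quad
\kappa=\max_{t,u}\|H_{tu}\|_c\|H_{tu}\|_r\ .
\end{align*}
Then $\eps(\cE,M)=0$ for all $M\geq2^{17}\nu^6\max\{\lambda,\mu v,\kappa^2\}$.
\end{theorem}

\begin{proof}
We start from operators that satisfy~\eqref{eq:decode} but sum to the identity
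plus a defect. A part $Y$ of the defect is cancelled by subtracting
$(FL^\dagger)_mY(LF^\dagger)_m$ at ports $m$ that $Y$ avoids. This
preserves~\eqref{eq:decode}, and we have to show that it also preserves
positivity and shrinks the defect. We use three families of ports, so that
every word avoids one of them.

\emph{Parameters.} Let $\delta=1/64$ and
$N=\lceil\delta^{-2}\nu^4\max\{\lambda,\mu v,\kappa^2\}\rceil$, and take
disjoint families $\cM_1,\cM_2,\cM_3$ of $N$ labels each. Put
$H_0=\sum_tH_{tt}$ and $G=H_0-\1$. Because the $P_t$ commute with $\sigma$, we
have $\EE(G)=0$, and $\EE(H_{tu})=0$ for $t\neq u$. Moreover
\begin{align*}
\1+\EE(G^\dagger G)=\EE(H_0^\dagger H_0)\leq\nu v\ ,\qquad
\1+\EE(GG^\dagger)=\EE(H_0H_0^\dagger)\leq\EE(FL^\dagger LF^\dagger)\leq\mu\ .
\end{align*}
So $\lambda$, $\mu$, $\nu v$ and $\nu v\mu$ all lie in $[1,\delta^2N]$. It
follows that
\begin{align}\label{eq:par}
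\|G\|\leq2\delta^2N\ ,\quad\|G\|_c,\|G\|_r\leq\delta\sqrt N\ ,\quad
\|G\|_c\|G\|_r+\sum_{t\neq u}\|H_{tu}\|_c\|H_{tu}\|_r\leq2\delta\sqrt N\ .
\end{align}

\emph{Phases.} Choose an odd prime $p$ with $\nu\leq p\leq3\nu$. For
$\theta\in\mathbb Z_p^2$ let
$U_\theta=\sum_te^{2\pi i(\theta_1t+\theta_2t^2)/p}P_t$, $F^\theta=U_\theta F$
and $L^\theta=U_\theta L$. Define
\begin{align*}
\cT_m(Y)=\frac1{p^2}\sum_\theta
F^\theta_mL^{\theta\dagger}_m\,Y\,L^\theta_mF^{\theta\dagger}_m\ ,\qquad
\cT^k=\frac1N\sum_{m\in\cM_k}\cT_m\ .
\end{align*}
In $F^\theta L^{\theta\dagger}$ the block $H_{tu}$ has the frequency
$(t-u,t^2-u^2)$ modulo $p$. This vanishes for $t=u$ and otherwise determines
$(t,u)$. Therefore
\begin{align}\label{eq:expand}
\cT_m(Y)=Y+G_mY+YG_m^\dagger+\xi_m\ ,\qquad
\xi_m=G_mYG_m^\dagger+\sum_{t\neq u}(H_{tu})_mY(H_{tu})_m^\dagger\ .
\end{align}

\emph{Size of a correction.} Call $Y$ an \emph{atom} if it is a sum of words of
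equal length whose first labels lie in one family and whose last labels lie in
one family. Its \emph{weight} is
\begin{align*}
|Y|=4\|Y\|+2\sqrt\mu\,(\|Y\|_c+\|Y\|_r)\ .
\end{align*}
Every atom avoids some family $\cM_k$. For $m\in\cM_k$,
Lemma~\ref{lem:free}(b) gives
$Y=\bar q_mY\bar q_m+\bar q_mYq_m+q_mY\bar q_m$. Since
$\|\bar q_mL^\theta_m\|=\|L\|_r\leq2$ and $\|L^\theta_m\|\leq\sqrt\mu$, we get
\begin{align}\label{eq:pos}
\|L^{\theta\dagger}_mYL^\theta_m\|\leq|Y|\ .
\end{align}

\emph{Contraction.} Let $Y$ be an atom that avoids $\cM_k$.
By~\eqref{eq:expand},
\begin{align}\label{eq:step}
Y=\cT^k(Y)-SY-YS^\dagger-\xi\ ,\qquad
S=\frac1N\sum_{m\in\cM_k}G_m\ ,\quad\xi=\frac1N\sum_{m\in\cM_k}\xi_m\ ,
\end{align}
and $SY$, $YS^\dagger$ and $\xi$ are again atoms. We claim that their weights
add up to at most $13\delta|Y|$.

Lemma~\ref{lem:free}(a,c) and~\eqref{eq:par} give
$\|S\|\leq2\delta^2+2\delta\leq3\delta$. Clearly
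$\|SY\|_c\leq\|S\|\|Y\|_c$. Since $S^\dagger\ket\Omega$ takes values in the
range of $\sum_{m\in\cM_k}q_m$, Lemma~\ref{lem:free}(b) also gives
$\|SY\|_r\leq\|S\|\|Y\|_r$. Hence $|SY|\leq3\delta|Y|$, and by taking adjoints
$|YS^\dagger|\leq3\delta|Y|$.

For $\xi_m$ we use the first equation in~\eqref{eq:expand} together
with~\eqref{eq:pos}:
\begin{align*}
\|\xi_m\|\leq\lambda|Y|+(1+2\|G\|)\|Y\|\leq3\delta^2N|Y|\ .
\end{align*}
If $\EE(H)=0$, then Lemma~\ref{lem:free}(a,b) shows that
\begin{align*}
H_mYH_m^\dagger\bar q_m=(q_mH_m\bar q_m)(\bar q_mYq_m)(q_mH_m^\dagger\bar q_m)\ ,
\end{align*}
and this has norm at most $\|H\|_c\|Y\|_c\|H\|_r$. With~\eqref{eq:par} we
obtain $\bar q_m\xi_m\bar q_m=0$ and
$\|\xi_m\bar q_m\|\leq2\delta\sqrt N\|Y\|_c$, and likewise
$\|\bar q_m\xi_m\|\leq2\delta\sqrt N\|Y\|_r$. Lemma~\ref{lem:free}(c) now gives
\begin{align*}
\|\xi\|\leq(3\delta^2+\delta)|Y|\ ,\qquad\|\xi\|_c\leq2\delta\|Y\|_c\ ,\qquad
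\|\xi\|_r\leq2\delta\|Y\|_r\ .
\end{align*}
Thus $|\xi|\leq(12\delta^2+6\delta)|Y|\leq7\delta|Y|$, which proves the claim.

\emph{Iteration.} Let
$X=p^{-2}\sum_\theta F^\theta F^{\theta\dagger}=\sum_tP_tFF^\dagger P_t$. Then
$\EE(X)=\1$, $\|X-\1\|\leq\lambda$ and
$\|X-\1\|_c=\|X-\1\|_r\leq\sqrt{\nu v}$. By Lemma~\ref{lem:free}(c), each of
the three atoms $Y_k=\frac1N\sum_{m\in\cM_k}(X_m-\1)$ has weight at most
$4(\delta^2+2\delta)+4\delta\leq13\delta$.

Apply~\eqref{eq:step} to these atoms, then to the remainders, and so on, each
time with a family that the atom avoids. The remainders decay geometrically, so
\begin{align}\label{eq:solve}
\sum_{k=1}^3Y_k=\sum_{k=1}^3\cT^k(W_k)\ ,
\end{align}
where $W_k$ is a norm convergent sum of atoms that avoid $\cM_k$. The total
weight of all these atoms is at most $39\delta/(1-13\delta)<1$. The left side
of~\eqref{eq:solve} is Hermitian and $\cT^k$ commutes with taking adjoints, so
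we may replace each $W_k$ by its Hermitian part.

\emph{The measurement.} For $m\in\cM_k$ and $\theta\in\mathbb Z_p^2$ set
\begin{align*}
T_{m,\theta}=\frac1{3Np^2}\,F^\theta_m
\big(\1-L^{\theta\dagger}_mW_kL^\theta_m\big)F^{\theta\dagger}_m\ .
\end{align*}
These operators are positive by~\eqref{eq:pos}. They sum to
$\frac13\sum_k(\1+Y_k-\cT^k(W_k))=\1$. By Lemma~\ref{lem:free}(b) they
satisfy~\eqref{eq:decode} with the unitaries $U_\theta$. Their number is
$3Np^2\leq27\cdot4097\,\nu^6\max\{\lambda,\mu v,\kappa^2\}$, and
$27\cdot4097<2^{17}$. Proposition~\ref{prop:realize} completes the proof.
\end{proof}

\begin{corollary}\label{cor:two}
For every channel, $\eps(\cE,M)=0$ whenever $\log M\geq2I_{\max}+17$.
\end{corollary}

\begin{proof}
After restricting $B$ to the support of $\cE(\1)$, an invertible $\sigma$
attains $I_{\max}$. Take $\nu=1$ and $L=F=\sigma^{-1/2}J^{1/2}$. Then
$\lambda=\mu=2^{I_{\max}}$ and $\kappa=v=\|\EE((FF^\dagger)^2)\|\leq\lambda$.
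\end{proof}

The next theorem shows that both~\eqref{eq:split} and Corollary~\ref{cor:two}
are optimal up to constants. In the worst case the error is of order
$(2^{I_{\max}}/M)^{1/2}$ until $M$ is of order $2^{2I_{\max}}$, and then it
vanishes.

\begin{theorem}\label{thm:converse}
For every integer $\lambda\geq2^{14}$ there is a channel $\cE$ with
$I_{\max}\leq\log(\lambda+1)$ such that
\begin{align}
\eps(\cE,M)\geq\frac1{32}\sqrt{\frac\lambda M}
\qquad\text{for all integers }M\text{ with }\lambda\leq M\leq2^{-14}\lambda^2\ .
\end{align}
\end{theorem}

\begin{proof}
This time freeness is built into the channel, which is a measurement made of
almost free projectors. We exhibit an observable on the reference and Bob's
share whose mean must be zero, but which is positive on average if the
simulation is too accurate.

\emph{The channel.} Let $p=1/\lambda$ and $N=\lambda^3$. Take the
model~\eqref{eq:iota} with labels $y=1,\ldots,N$ and with the maximally mixed
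state on $\mathbb C^\lambda$ in place of $\sigma$, and call its Hilbert space
$\cH_R$. Its state is the normalized trace $\varphi$. Let
$\Pi_y=\iota_y(\proj0)$ and $\hat\Pi_y=\Pi_y-p\1$, so that
$\varphi(\hat\Pi_y)=0$. With $G=\frac\lambda N\sum_y\Pi_y$ and
$f=\max\{G,\1\}^{-1/2}$, put
\begin{align*}
\Lambda_y=\frac\lambda Nf\Pi_yf+\frac1N(\1-G)_+\ ,\qquad
J=\sum_y\Lambda_y\otimes\proj y\ .
\end{align*}
Then $\sum_y\Lambda_y=\1$ and $\Lambda_y\leq(\lambda+1)/N$. So $J$ defines a
channel with $I_{\max}\leq\log(\lambda+1)$.

We use the maximally entangled input and test the output with
$\sum_y\Pi_y\otimes\proj y$. As $(\1-\Pi_y)f\Pi_y=(\1-\Pi_y)(f-\1)\Pi_y$, the
true channel fails this test with probability
\begin{align*}
\eta\leq\varphi((\1-f)^2G)+\varphi((\1-G)_+)\leq\varphi(|G-\1|)\ .
\end{align*}
By Lemma~\ref{lem:moments}, $\varphi((G-\1)^2)\to(\lambda-1)/N$. Hence
$\eta\leq1/\lambda$ for large $d$.

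\emph{The protocol.} We may assume that the shared state is pure and that
Alice's measurement is projective. We may also assume that, on message $m$, Bob
obtains $y$ from a projective measurement $\{P_{y|m}\}_y$ on his system $K$.
Let $\Psi$ be the initial global vector and $\Psi_m$ its component with message
$m$. Then $R$ is maximally mixed and independent of $K$ in $\Psi$. For every
operator $H$ on $RK$ we have
$\bra{\Psi_m}H\ket{\Psi_m}=\bra\Psi H\ket{\Psi_m}$. With
$\Pi^m=\sum_y\Pi_y\otimes P_{y|m}$, the protocol fails the test with
probability $\Delta=\sum_m\|(\1-\Pi^m)\Psi_m\|^2$.

Below, $o(1)$ refers to $d\to\infty$ and is uniform over all protocols. Let $H$
be a polynomial of bounded degree in the $\Pi_y$, with coefficients in
$\cL(\cH_K)$ of bounded norm. Write $\|H\|_{\rm f}$ for its norm when the
$\Pi_y$ are replaced by their counterparts on $\cF$. Then
\begin{align}\label{eq:transfer}
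\|H\|_{\rm f}\leq h\quad\Longrightarrow\quad\|H\Psi_m\|\leq h\|\Psi_m\|+o(1)\ .
\end{align}
Indeed, $\|H\Psi_m\|^2\leq h^2\|\Psi_m\|^2+\bra\Psi(H^\dagger H-h^2)_+\ket\Psi$.
Approximate $(x-h^2)_+$ uniformly by a polynomial. The last term then involves
finitely many moments of the $\Pi_y$, with bounded coefficients. By
Lemma~\ref{lem:moments} it differs by $o(1)$ from its value on $\cF$, which is
zero.

For Hermitian contractions $a_y$ on $K$ we also have
\begin{align}\label{eq:khin}
\Big\|\sum_y\hat\Pi_y\otimes a_y\Big\|_{\rm f}
\leq1+2\sqrt p\,\Big\|\sum_ya_y^2\Big\|^{1/2}\ .
\end{align}
To see this, split $\hat\Pi_y$ into $q_y\hat\Pi_yq_y$, $q_y\hat\Pi_y\bar q_y$
and the adjoint of the latter. The first terms form a block diagonal
contraction. The second have orthogonal ranges and norm at most $\sqrt p$.

\emph{The observable.} Let
\begin{align*}
N_y=\sum_mP_{y|m}\ ,\qquad T_y=N_y(\1+N_y)^{-1}\ ,\qquad
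S=\sum_y\hat\Pi_y\otimes T_y\ .
\end{align*}
By operator monotonicity $P_{y|m}/2\leq T_y\leq\1$. Also
$\sum_yT_y^2\leq\sum_yN_y=M\1$, so that $\|S\|_{\rm f}\leq3\sqrt{pM}$.
Independence of $R$ and $K$ gives
$\sum_m\bra{\Psi_m}S\ket{\Psi_m}=\bra\Psi S\ket\Psi=0$. Write
$S=\Pi^mS\Pi^m+(\1-\Pi^m)S+\Pi^mS(\1-\Pi^m)$. Then~\eqref{eq:transfer} and the
Cauchy--Schwarz inequality yield
\begin{align}\label{eq:upper}
\sum_m\bra{\Psi_m}\Pi^mS\Pi^m\ket{\Psi_m}\leq6\sqrt{pM\Delta}+o(1)\ .
\end{align}

For a lower bound fix $m$, and abbreviate $P_y=P_{y|m}$, $\bar P_y=\1-P_y$ and
$\Pi=\Pi^m$. Splitting $T_y$ into its four blocks gives
\begin{align*}
\Pi S\Pi=(1-p)\Big[\sum_y\Pi_y\otimes P_yT_yP_y+X+X^\dagger+X'+X'^\dagger\Big]
+\Pi S'\Pi\ ,
\end{align*}
where
\begin{align*}
X=\sum_y(\hat\Pi_y\otimes P_yT_y\bar P_y)\Pi\ ,\qquad
X'=p\sum_yP_yT_y\bar P_y\,\Pi\ ,\qquad
S'=\sum_y\hat\Pi_y\otimes\bar P_yT_y\bar P_y\ .
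\end{align*}
The first sum in the bracket is at least $\Pi/2$. We bound the other terms in
turn.

By the triangle inequality,
$\sum_y\|T_y\bar P_y\psi\|^2\leq(\sqrt M+1)^2\leq4M$ for unit vectors $\psi$.
Hence $\|X'\|\leq2p\sqrt M$, and $\|S'\|_{\rm f}\leq1+4\sqrt{pM}$
by~\eqref{eq:khin}. On $\cF\otimes\cH_K$ the projector
$Q=\sum_yq_y\otimes P_y$ satisfies $QS'Q=0$ and
$\|(\1-Q)\Pi\|\leq\sqrt p$, by Lemma~\ref{lem:free}(a). Therefore
\begin{align*}
\|\Pi S'\Pi\|_{\rm f}\leq2\sqrt p\,(1+4\sqrt{pM})\leq10p\sqrt M\ .
\end{align*}
For $y,y'\neq y''$ the moment $\varphi(\hat\Pi_y\Pi_{y''}\hat\Pi_{y'})$ tends
to $p^2(1-p)\delta_{yy'}$. Thus $\|X^\dagger\Psi\|^2\leq p^2+o(1)$, and
$|\bra{\Psi_m}X\ket{\Psi_m}|\leq p\|\Psi_m\|+o(1)$.

We sum over $m$, using~\eqref{eq:transfer} and $\sum_m\|\Psi_m\|\leq\sqrt M$.
The left side of~\eqref{eq:upper} is then at least
\begin{align*}
\frac{1-p}2(1-\Delta)-16p\sqrt M-o(1)\ .
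\end{align*}
Since $p\sqrt M\leq2^{-7}$, this exceeds $0.24$ if $\Delta\leq1/4$ and $d$ is
large. So $\sqrt\Delta\geq0.04\sqrt{\lambda/M}$, which is also true if
$\Delta>1/4$. Applying the test to both outputs shows that their purified
distance is at least
$\sqrt\Delta-\sqrt\eta\geq(0.04-2^{-7})\sqrt{\lambda/M}\geq\frac1{32}\sqrt{\lambda/M}$.
One sufficiently large $d$ serves all the finitely many values of $M$.
\end{proof}

\section{The Error Exponent of the Quantum Reverse Shannon Theorem}
\label{sec:main}

We now turn to our main result. We remove from $\cE^{\otimes n}$ the part whose
max-information exceeds the available number of bits, and simulate the rest
without further error. Corollary~\ref{cor:two} would double the rate. To avoid
this, we let only the typical part of the channel carry the corrections, so
that $\mu\approx2^{nC_E}$ in Theorem~\ref{thm:oneshot}.

\begin{theorem}\label{thm:main}
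Let $\cE$ be a quantum channel and let $R_*$ be as in~\eqref{eq:Rstar}. Then
\begin{align}\label{eq:main}
E(r)=\frac12\sup_{s\geq0}s\,(r-I_{1+s})\qquad\text{for all }r>R_*\ .
\end{align}
Moreover, $I_{\max}\leq C_0\leq\max\{I_{\max},R_*\}$.
\end{theorem}

\begin{proof}
The inequality ``$\leq$'' in~\eqref{eq:main} is part of~\eqref{eq:LY}. A
channel implemented with $M$ messages satisfies $J\leq M\sigma$ for some state
$\sigma$~\cite{DW}. This condition is closed and $I_{\max}$ is additive, so
$C_0\geq I_{\max}$. It remains to prove achievability. We use a Schur--Weyl
decomposition of the channel, as in~\cite{BDHSW,LLL}. The symbol $\lesssim$
hides factors polynomial in $n$.

\emph{Decomposition.} Let $\Pi_i$, $P_b$ and $Q_e$ be the isotypic projectors
of the permutation action on $R^n$, $B^n$ and $(RB)^n$, with ranks $d_i$, $d_b$
and $d_e$. By Schur--Weyl duality there is a polynomial $g=g(n)$ with the
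following properties. Each family has at most $g$ members. A permutation
invariant $G\geq0$ supported on one such projector, of rank $d'$, satisfies
\begin{align}\label{eq:flat}
\|G\|\leq g\,\tr[G]/d'\ .
\end{align}
Note that $Q_e$ commutes with every permutation invariant operator on $(RB)^n$.

Let $\nu$ be the number of the $P_b$, and use the state
$\sigma=\frac1\nu\sum_bP_b/d_b$ in~\eqref{eq:norms}. Put $J_n=J^{\otimes n}$
and $F=\sigma^{-1/2}J_n^{1/2}$. For a triple $t=(i,b,e)$ define
\begin{align*}
T_t=\Pi_iP_bQ_e\ ,\qquad F_t=T_tF\ ,\qquad w_t=\frac{\tr[T_tJ_n]}{d_i}\ ,\qquad
\lambda_t=\frac{w_td_id_b}{d_e}\ .
\end{align*}
The $T_t$ are projectors and $F=\sum_tF_t$. Triples with $w_t=0$ have $F_t=0$
and are ignored. Applying~\eqref{eq:flat} to $F_t^\dagger F_t$ and to
$\EE(F_tF_t^\dagger)$ gives
\begin{align}\label{eq:blocks}
\|F_t\|^2\leq g\nu\lambda_t\ ,\qquad\|F_t\|_r^2\leq gw_t\ .
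\end{align}

\emph{Tail bound.} For $\rho=\Pi_i/d_i$, the test $T_t$ accepts
$\rho^{1/2}J_n\rho^{1/2}$ with probability $w_t$. For any state $\omega$ on
$B^n$, it accepts $\rho\otimes\omega$ with probability at most
\begin{align*}
\frac{\|\tr_{R^n}T_t\|}{d_i}\leq\frac{gd_e}{d_id_b}=\frac{gw_t}{\lambda_t}\ ,
\end{align*}
by~\eqref{eq:flat}. Data processing and additivity therefore give
\begin{align}\label{eq:tail}
w_t\lambda_t^s\leq g^s2^{nsI_{1+s}}\qquad\text{for all }s>0\ .
\end{align}
Let $F^{[\ell]}$ be the sum of the $F_t$ with $\lambda_t\leq2^{n\ell}$.
By~\eqref{eq:blocks} and~\eqref{eq:tail}, for each fixed $s>0$,
\begin{align}\label{eq:cut}
\|F^{[\ell]}\|^2\lesssim2^{n\ell}\ ,\qquad
\|F-F^{[\ell]}\|_r^2\lesssim2^{-ns(\ell-I_{1+s})}\ .
\end{align}
In particular $\|F-F^{[\ell]}\|_r\to0$ if $\ell>C_E$. Letting $s\to\infty$
in~\eqref{eq:tail} gives $\lambda_t\leq g2^{nI_{\max}}$. Hence $F^{[\ell]}=F$
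for large $n$ if $\ell>I_{\max}$.

\emph{Choice of rates.} Let $r>R_*$. If $r>C_E+\Gamma_0$, take $z=0$, and
otherwise take $z=1/2$. By~\eqref{eq:order} we can choose $\ell_0>C_E$ and
$\gamma>\Gamma_z$ such that $\ell_0+\gamma<r$, and such that in addition
$2\gamma<r$ if $z=1/2$. Let $\ell_1\in(\ell_0,r)$ be arbitrary.

\emph{Column norms.} Choose an invertible state $\omega$ on $B$ with
$\|\tr_B[\omega^{-z/2}J\omega^{z-1}J\omega^{-z/2}]\|\leq2^\gamma$.
By~\eqref{eq:flat}, $P_b\leq(g/d_b)^x(\omega^{\otimes n})^{-x}$ for $x\geq0$.
We use this with $x=1-z$ for $P_b$ and with $x=z$ for $P_{b'}$, and find
\begin{align*}
\|P_bFF^\dagger P_{b'}\|_c^2=\nu d_b\,\|\tr_{B^n}[P_{b'}J_nP_bJ_n]\|
\leq g\nu\,(d_b/d_{b'})^z\,2^{n\gamma}\ .
\end{align*}
Now $F_{(i,b,e)}F_{(j,b',e')}^\dagger=
\delta_{ee'}Q_e\Pi_i\,P_bFF^\dagger P_{b'}\,\Pi_j$. The column norm does not
increase under multiplication by a contraction from the left, or by a
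contraction on $R^n$ from the right. Summing polynomially many terms, we get
for all $\ell,\ell'$
\begin{align}\label{eq:column}
\|P_bF^{[\ell]}F^{[\ell']\dagger}P_{b'}\|_c^2\lesssim(d_b/d_{b'})^z\,2^{n\gamma}\ .
\end{align}

\emph{Normalization.} We normalize on the input side (cf.~\cite{BC}). Let
$\delta_n=\|F-F^{[\ell_1]}\|_r$ and $Z_1=\EE(F^{[\ell_1]}F^{[\ell_1]\dagger})$.
The triangle inequality gives $\|Z_1^{1/2}-\1\|\leq\delta_n$. So for large $n$
the operator $\tilde F=Z_1^{-1/2}F^{[\ell_1]}$ represents a channel
$\tilde\cE_n$, and $\|\tilde F-F^{[\ell_1]}\|_r\leq\delta_n$.
By~\eqref{eq:dist},
\begin{align}\label{eq:close}
P(\tilde\cE_n,\cE^{\otimes n})\leq2\delta_n\ .
\end{align}
Similarly, $Z_0=\EE(F^{[\ell_0]}\tilde F^\dagger)$ satisfies
$\|Z_0-\1\|\leq\|F^{[\ell_0]}-\tilde F\|_r\to0$. For large $n$ the operator
$L=Z_0^{-1}F^{[\ell_0]}$ thus has $\EE(\tilde FL^\dagger)=\1$ and
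$\|L\|_r\leq2$.

\emph{Simulation.} We apply Theorem~\ref{thm:oneshot} to $\tilde F$, $L$ and
the projectors $P_b$. The operators $Z_0$ and $Z_1$ act on $R^n$ only, and
change our estimates by constant factors. From~\eqref{eq:cut}
and~\eqref{eq:column} we read off
\begin{align*}
\lambda\lesssim2^{n\ell_1}\ ,\qquad\mu\lesssim2^{n\ell_0}\ ,\qquad
v\lesssim2^{n\gamma}\ .
\end{align*}
For $z=0$ we combine~\eqref{eq:column} with $\|H_{bb'}\|_r^2\leq\mu$ and get
$\kappa^2\lesssim2^{n(\ell_0+\gamma)}$. For $z=1/2$ we apply~\eqref{eq:column}
to $H_{bb'}$ and to its adjoint. The ratios of ranks cancel, and
$\kappa^2\lesssim2^{2n\gamma}$.

In both cases all exponents are smaller than $r$. Hence
$\eps(\tilde\cE_n,2^{nr})=0$ for large $n$, and~\eqref{eq:close} gives
\begin{align*}
\eps(\cE^{\otimes n},2^{nr})\leq2\delta_n\lesssim2^{-ns(\ell_1-I_{1+s})/2}\ .
\end{align*}
Letting $\ell_1\to r$ and optimizing over $s$ proves~\eqref{eq:main}. If also
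$r>I_{\max}$, we take $\ell_1>I_{\max}$. Then $\delta_n=0$ for large $n$, so
$C_0\leq r$.
\end{proof}

For sufficiently noisy channels the new range can meet the one of Li and Yao.

\begin{corollary}\label{cor:all}
If $R_*\leq R_{\rm crit}$, then the formula in~\eqref{eq:main} holds for all
$r\geq0$, and $C_0=I_{\max}$. This is the case on the open set of channels with
\begin{align}\label{eq:criterion}
R_*<4I_2-3I_{7/4}\ .
\end{align}
That set contains the qubit amplitude damping channel for every sufficiently
small transmissivity $\eta>0$. For these channels $C_0=2\log(1+\sqrt\eta)$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:main}, from~\eqref{eq:LY} and
from $R_{\rm crit}\leq I_{\max}$. The right side of~\eqref{eq:criterion} is the
slope of the chord of $sI_{1+s}$ between $s=3/4$ and $s=1$, and so is at most
$R_{\rm crit}$.

The quantities $\Gamma_z$ and $I_\alpha$ are upper semicontinuous in the
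channel, because the expressions being optimized are continuous in $(\rho,J)$
for each invertible $\sigma$. By lower semicontinuity of $D_\alpha$ and
compactness of the state space, $I_\alpha$ is also lower semicontinuous. As
$C_E$ is continuous, \eqref{eq:criterion} is an open condition. The amplitude
damping channel is treated in Appendix~\ref{app:ad}.
\end{proof}

\appendix

\section{Properties of Free Ports}\label{app:free}

\begin{proof}[Proof of Lemma~\ref{lem:free}]
(a) Under $\cF\cong\cK\otimes\bar q_m\cF$, the operator $\bar q_m$ projects the
first factor onto the unit vector $\1\in\cK$. This gives the first identity.
Apply it to $G^\dagger G$ and $GG^\dagger$ for the other two.

(b) Suppose that $\eta=\Omega$, or that $\eta$ is a tensor whose first label is
not $m_\ell$. Then $(b_1)_{m_1}\cdots(b_\ell)_{m_\ell}$ maps $\eta$ to
$b_1\otimes\cdots\otimes b_\ell\otimes\eta$. In particular, words have
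expectation zero. On the range of $q$, the operator $Y$ thus acts as
$(Y\ket\Omega)\otimes\1$ followed by concatenation of tensors. Concatenation is
isometric here, because all words have the same length. Hence
$\|Yq\|\leq\|Y\|_c$. The resulting tensors have their first label outside
$\cM$, so $qYq=0$. The same argument applies to $Y^\dagger$. Finally, split
each of $G$ and $G'$ into its expectation and a centered part. This writes
$G_mYG'_m$ as a sum of words.

(c) We have $\xi_m=q_m\xi_mq_m+q_m\xi_m\bar q_m+\bar q_m\xi_mq_m$, and the
$q_m$ are mutually orthogonal. The sum of the first terms is block diagonal and
has norm at most $a$. The second terms have orthogonal ranges, so their sum has
norm at most $\sqrt Na_c$. By taking adjoints, the sum of the third terms has
norm at most $\sqrt Na_r$. Only the second terms contribute to $\xi\ket\Omega$,
and only the third to $\bra\Omega\xi$.
\end{proof}

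\section{Finite-Dimensional Realization}\label{app:finite}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
By merging neighbouring factors with equal labels and subtracting means, it
suffices to treat centered $b_i$ with $m_i\neq m_{i+1}$. The right side is then
zero. Inserting~\eqref{eq:iota}, the left side becomes $1/d$ times a sum over
$c_1,\ldots,c_\ell$. A term vanishes if some pair $(m_i,c_i)$ occurs only once,
since $b_i$ is centered. This leaves $O(d^{\ell/2})$ terms. Each of them
contains the $\ell-1$ overlaps
$\langle e_{m_i,c_i}|e_{m_{i+1},c_{i+1}}\rangle$, of modulus $d^{-1/2}$, and
its other factors are bounded. The total is $O(d^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realize}]
Fix $\beta\in(0,1)$. Choose polynomials $C_j$ in the operators $G_m$ with
$\|C_j-T_j^{1/2}\|\leq\beta$. Let $\tilde C_j\in\cL(\cH_{RK})$ be the same
polynomials evaluated in the model~\eqref{eq:iota}, and let
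$Z=\sum_j\tilde C_j\tilde C_j^\dagger$. The constants in $O(\cdot)$ below do not
depend on $\beta$ or $d$. By Lemma~\ref{lem:moments},
$\tr[\tau(\1-Z)^2]=O(\beta^2)$ for large $d$.

The polar decomposition of the row $(\tilde C_1,\ldots,\tilde C_M)$ gives
$\tilde C_j=Z^{1/2}V_j$ with $\sum_jV_jV_j^\dagger=\1$. Then
\begin{align}\label{eq:polar}
\sum_j\|\tau^{1/2}(V_j-\tilde C_j)\|_2^2=\tr[\tau(\1-Z^{1/2})^2]
\leq\tr[\tau(\1-Z)^2]=O(\beta^2)\ .
\end{align}
Alice and Bob share $\sum_k\ket k\otimes\tau^{1/2}\ket k$. Alice measures the
input and her share with the operators $(V_jV_j^\dagger)^{\mathsf T}$ and sends
$j$. The branch $j$, as a map from $A$ to $K$, has the Choi operator
$\tau^{1/2}V_jV_j^\dagger\tau^{1/2}$. Bob reads port $m(j)$ and applies
$U_j^\dagger$.

Let $J'$ be the Choi operator of this protocol, and let
$G\in\cL(\cH_{RB})$. We use~\eqref{eq:polar} and the identity
$\tau^{-1/2}\iota_m(b)\tau^{1/2}=\iota_m(\sigma^{-1/2}b\,\sigma^{1/2})$ to get
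\begin{align*}
\tr[J'G]&=\sum_j\tr\big[\tau^{1/2}V_jV_j^\dagger\tau^{1/2}\,
\iota_{m(j)}(U_jGU_j^\dagger)\big]\\
&=\sum_j\tr\big[\tau\,\iota_{m(j)}(\sigma^{-1/2}U_jGU_j^\dagger\sigma^{1/2})\,
\tilde C_j\tilde C_j^\dagger\big]+O(\beta)\ .
\end{align*}
By Lemma~\ref{lem:moments} and~\eqref{eq:decode}, for large $d$ this equals
$\tr[G\sigma^{1/2}FF^\dagger\sigma^{1/2}]+O(\beta)=\tr[JG]+O(\beta)$. Letting
$G$ run through a basis and then $\beta\to0$ gives $J'\to J$.
\end{proof}

\section{The Amplitude Damping Channel}\label{app:ad}

Here $J=\proj\phi+(1-\eta)\proj{10}$ with
$\ket\phi=\ket{00}+\sqrt\eta\ket{11}$. Since $J$ is invariant under the joint
phase flip on $RB$, the optimization for $I_{\max}$ can be restricted to
$\sigma=\mathrm{diag}(1-x,x)$. The same holds for $I_2$ at the maximally mixed
input. First,
\begin{align*}
2^{I_{\max}}=\min_x\Big(\frac1{1-x}+\frac\eta x\Big)=(1+\sqrt\eta)^2\ .
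\end{align*}
Next let $X=\sigma^{-1/4}J\sigma^{-1/4}$ and $k=(1-x)^{-1/2}+\eta x^{-1/2}$.
Then
\begin{align*}
\tr_B[X^2]=\mathrm{diag}\Big(\frac k{\sqrt{1-x}}\ ,\
\frac{k\eta}{\sqrt x}+\frac{(1-\eta)^2}{1-x}\Big)\ .
\end{align*}
The choice $x=\eta^{2/3}$ gives $2^{\Gamma_{1/2}}\leq1+2\eta^{2/3}+O(\eta)$.
The maximally mixed input gives
\begin{align*}
2^{I_2}\geq\inf_x\frac12\tr[X^2]
\geq1-\eta+\frac12\inf_x\Big(x+\frac{2\eta}{\sqrt x}\Big)
=1-\eta+\frac32\eta^{2/3}\ .
\end{align*}

Finally let $\alpha=7/4$. The $\alpha$-norm of a positive block matrix is at
most the sum of the $\alpha$-norms of its diagonal blocks. With respect to $B$,
the diagonal blocks of $J$ are bounded by $\1$ and $\eta\1$. So for every input
$\rho$,
\begin{align*}
\big\|\rho^{2/7}\sigma^{-3/14}J\sigma^{-3/14}\rho^{2/7}\big\|_{7/4}
\leq(1-x)^{-3/7}+\eta x^{-3/7}\ .
\end{align*}
The choice $x=\eta^{7/10}$ gives $I_{7/4}=O(\eta^{7/10})$. Altogether, as
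$\eta\to0$,
\begin{align*}
R_*\leq(4+o(1))\,\eta^{2/3}\log e\ ,\qquad
4I_2-3I_{7/4}\geq(6-o(1))\,\eta^{2/3}\log e\ ,
\end{align*}
so~\eqref{eq:criterion} holds for all sufficiently small $\eta>0$.

\end{document}
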